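\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\def\ZZ{{\mathbf Z}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cN{\mathcal{N}}
\def\cM{\mathcal{M}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\IT{{\rm IT}_0}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

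\title[Basepoint-freeness thresholds in fixed dimension]
{Basepoint-freeness thresholds on abelian varieties of fixed dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the basepoint-freeness thresholds of the polarized abelian varieties of a
fixed dimension satisfy the Ascending Chain Condition. Neither the degree of the
polarization nor the characteristic of the ground field is fixed. Together with $0$, these
thresholds form a closed set, and each of them is attained on an abelian subvariety of
explicitly bounded degree. The chain condition holds more generally, in bounded intervals,
for subschemes of bounded complexity and for real polarizations with coefficients in a set
that satisfies the Descending Chain Condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be an ample line bundle on a nonzero abelian variety $A$ over an algebraically
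closed field. The \emph{basepoint-freeness threshold} $\beta(A,L)$, introduced by Jiang and
Pareschi \cite{JP}, is the infimum of the positive fractions $a/n$ such that the
$n$-torsion subscheme of $A$ imposes independent conditions on the sections of
$L^{an}\otimes P$, for every $P\in\Pic^0(A)$. This number lies in $(0,1]$, and it is less
than $1$ precisely when $L$ is basepoint-free. It also governs the equations of $A$. Caucci
showed that $L$ has property $(N_p)$ if $\beta(A,L)<1/(p+2)$ \cite{Cau1}, and he gave a
similar criterion for higher order embeddings \cite{Cau2}.

The threshold has been computed in few cases, for instance for very general abelian
surfaces (see \cite{Roj} and \cite{Ito3}), and it can be irrational already in dimension
two \cite{Ito3}. In this paper we study the set of all its values in a given dimension. For
log canonical thresholds, the basic structural fact is the ascending chain condition
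(ACC),\footnote{A subset of $\RR$ satisfies ACC if each of its nonempty subsets has a
largest element. It satisfies the descending chain condition (DCC) if each of its nonempty
subsets has a smallest element.} conjectured by Shokurov and proved in \cite{HMX}. We show
that the same holds for basepoint-freeness thresholds. To our knowledge this was not known,
although we have not seen it stated as a conjecture.

We work in the following more general setting. For a coherent sheaf $\cF$ on $A$, we define
in \S 2 an open set $U(\cF)\subseteq\NS(A)_{\RR}$. Roughly, it consists of the classes $D$
such that $\cF$ has no higher cohomology after twisting by $D$ and by any element of
$\Pic^0(A)$. Given a nonempty set $\Gamma\subseteq\RR_{>0}$, a \emph{$\Gamma$-class} is a
finite, possibly empty, sum $\sum_j\gamma_jN_j$, where the $N_j$ are classes of nef line
bundles and the $\gamma_j$ lie in $\Gamma$. Suppose that $L$ and $M$ are $\Gamma$-classes
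with $L+M$ ample, and that $Z\subseteq A$ is a nonempty closed subscheme with ideal
$\cI_Z$. We put
$$\beta_M(Z;L)=\inf\{x\geq 0\mid M+xL\in U(\cI_Z)\}\in[0,\infty].$$
This is $\beta(A,L)$ when $Z$ is a reduced point, $L$ is a polarization, and $M=0$.

Let $H$ be an ample real class. If $V\subseteq A$ is a reduced closed subscheme with
irreducible components $V_j$, we write $\deg_HV=\sum_j(H^{\dim V_j}\cdot V_j)$. For a
positive integer $e$, we say that $Z$ has \emph{complexity at most $e$} with respect to $H$
if there is such a $V$ with
$$\deg_HV\leq e\quad\text{and}\quad\cI_V^e\subseteq\cI_Z.$$
This holds for the finite subschemes of length at most $e$, and for the subvarieties of
degree at most $e$. If $(H^{\dim A})\leq e$, then it holds for every $Z$, as one sees by
taking $V=A$. The following is our main result.

\begin{theorem}\label{main}
Fix positive integers $g$ and $e$, and a DCC set $\Gamma\subseteq\RR_{>0}$. There is no
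bounded infinite sequence
$$\beta_{M_1}(Z_1;L_1)<\beta_{M_2}(Z_2;L_2)<\cdots$$
such that, for every $i$, $L_i$ and $M_i$ are $\Gamma$-classes with ample sum on an abelian
variety $A_i$ of dimension at most $g$ over an algebraically closed field $k_i$, and
$Z_i\subseteq A_i$ has complexity at most $e$ with respect to $L_i+M_i$.
\end{theorem}

The degrees of the classes $L_i+M_i$ and the characteristics of the fields $k_i$ are
arbitrary. Some restriction on the $Z_i$ is necessary. Indeed, for a finite subscheme $Z$ of
an elliptic curve we have $\beta_0(Z;L)={\rm length}(Z)/\deg L$, and this can be any
positive rational number.

For $p$ equal to $0$ or to a prime, let $\cT_g(p)$ be the set of thresholds $\beta(A,L)$ of
polarized abelian varieties of dimension at most $g$ in characteristic $p$. Let $\cT_g$ be
the union of these sets.

\begin{theorem}\label{closed}
The set $\cT_g$ satisfies ACC. Moreover, suppose that a sequence $c_i\in\cT_g(p_i)$
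converges to $c>0$.
\begin{enumerate}
\item[i)] If $p_i=p$ for all $i$, then $c\in\cT_g(p)$.
\item[ii)] If $p_i\to\infty$, then $c$ is the threshold of a complex polarized abelian
variety of dimension at most $g$.
\end{enumerate}
In particular, $\cT_g\cup\{0\}$ and all the sets $\cT_g(p)\cup\{0\}$ are closed.
\end{theorem}

It follows that an inequality $\beta(A,L)<c$ can be tested on the $n$-torsion points for a
single $n$, which depends only on $g$ and $c$ (see Corollary~\ref{test}). We do not obtain
a bound for $n$, and we do not decide whether $\cT_g$ has nonzero accumulation points.

The closest earlier results are due to Ito and Jiang, and they concern complex abelian
varieties. Ito proved that $\beta$ is upper semicontinuous in families
\cite[Theorem~3.1]{Ito2}, which controls the polarizations of a fixed degree. He also showed
that $\beta(A,L)\geq\beta(B,L\vert_B)$ for every nonzero abelian subvariety $B$
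\cite[Lemma~3.4]{Ito1}. In the other direction, $\beta(A,L)$ is small when all nonzero
abelian subvarieties have large degree; see \cite{Ito1} in dimension three, and \cite{Jia}
in general. A chain condition cannot be deduced from estimates that hold only up to a
constant factor. What we need is the following equality.

\begin{theorem}\label{exact}
Let $(A,L)$ be a polarized abelian variety of dimension $g\geq 1$, in any characteristic.
There is a nonzero abelian subvariety $B\subseteq A$ such that
$$\beta(B,L\vert_B)=\beta(A,L)\quad\text{and}\quad
\chi(L\vert_B)\leq\left(\frac{3g}{\beta(A,L)}\right)^{\dim B}.$$
\end{theorem}

Counting conditions shows that any $B$ satisfying the first of these relations has
$\chi(L\vert_B)\geq\beta(A,L)^{-\dim B}$. Only the factor $3g$ can therefore be improved.

The proof of Theorem~\ref{main} has two steps. In \S 3 we choose an abelian subvariety $B$
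of bounded degree such that the polarization induced on $A/B$ is very positive, and we show
that the threshold is equal to that of a subsheaf of $\cO_B^{\oplus r}$, with $r$ bounded.
In \S 4 we take a generic limit of the resulting abelian varieties and sheaves. Generic
limits were introduced by Koll\'ar \cite{Kol}, following \cite{dFM}, in order to study log
canonical thresholds. The device of taking the limit of the ambient varieties together with
the ideals is due to de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM}. We carry it out over
$\Spec\ZZ$. The thresholds of the sequence then converge to the threshold of the limit, and
they are never smaller than it.

The first step relies on a vanishing theorem for ideals of points. Over $\CC$, statements of
this kind follow from \cite{Nak} and \cite{LPP}. Since we need one that holds in every
characteristic, we give a proof in Appendix~A.

\section{Thresholds for real classes on abelian varieties}

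In this section $A$ is an abelian variety over an algebraically closed field of arbitrary
characteristic. We refer to \cite{Mum1} for the basic theory. We denote by $\mu_n$ the
multiplication by $n$, and we use the same letter for a line bundle and for its class in
$\NS(A)$. For a rational class $D$ we put $\chi(D)=(D^{\dim A})/(\dim A)!$. We allow $A=0$,
in which case the zero class is ample and $\chi(0)=1$.

For a coherent sheaf $\cF$ on $A$, let $d(\cF)$ be the largest $i>0$ such that
$H^i(A,\cF\otimes P)\neq 0$ for some $P\in\Pic^0(A)$. If there is no such $i$, we put
$d(\cF)=0$ and say that $\cF$ is $\IT$. This number does not change if we translate $\cF$,
or tensor it with an element of $\Pic^0(A)$.

\begin{lemma}\label{filtration}
Let $\cF$ be a coherent sheaf on $A$.
\begin{enumerate}
\item[i)] If $\cF$ has a finite filtration whose graded pieces $\cG$ all have $d(\cG)=d$,
then $d(\cF)=d$.
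\item[ii)] If $\sigma\colon A'\to A$ is an isogeny, then $d(\sigma^*\cF)=d(\cF)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In i), the long exact sequences give $d(\cF)\leq d$. Let $\cF\to\cG$ be the projection onto
the last graded piece. Its kernel $\cF'$ has $d(\cF')\leq d$, so the map
$H^d(\cF\otimes P)\to H^d(\cG\otimes P)$ is surjective for all $P$. Hence $d(\cF)=d$.

For ii), recall that every element of $\Pic^0(A')$ is of the form $\sigma^*P$. The projection
formula then gives $d(\sigma^*\cF)=d(\cF\otimes\sigma_*\cO_{A'})$. The vector bundle
$\sigma_*\cO_{A'}$ is isomorphic to all its translates. Such a bundle has a filtration with
graded pieces in $\Pic^0(A)$ \cite[Theorem~4.17]{Muk}, so we may apply i).
\end{proof}

Let $D\in\NS(A)_{\QQ}$, and choose $n\geq 1$ such that $n^2D$ is the class of a line bundle
$N$. Following \cite{JP} and \cite{Cau1}, we say that $\cF\langle D\rangle$ is $\IT$ if
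$\mu_n^*\cF\otimes N$ is $\IT$. By Lemma~\ref{filtration} ii), this property does not depend
on the choices, and it is both preserved and reflected by pull-back under any isogeny.

We will use the following result of Pareschi and Popa \cite[Proposition~3.1]{PP}, which holds
in every characteristic (see also \cite{Cau1}): the tensor product of an $\IT$ sheaf and a
locally free $\IT$ sheaf is $\IT$. Since ample line bundles are $\IT$, we obtain
\begin{equation}\label{monotone}
\cF\langle D\rangle\ \text{is}\ \IT\quad\Longrightarrow\quad
\cF\langle D+E\rangle\ \text{is}\ \IT\ \text{for every ample}\ E\in\NS(A)_{\QQ}.
\end{equation}

We define $U(\cF)$ to be the set of $D\in\NS(A)_{\RR}$ for which there is
$D'\in\NS(A)_{\QQ}$ such that $D-D'$ is ample and $\cF\langle D'\rangle$ is $\IT$.

\begin{lemma}\label{basic}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] The set $U(\cF)$ is open and stable under adding nef classes. If $D\in U(\cF)$ is
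rational, then $\cF\langle D\rangle$ is $\IT$.
\item[ii)] If $\sigma\colon A'\to A$ is an isogeny, then $D\in U(\cF)$ if and only if
$\sigma^*D\in U(\sigma^*\cF)$.
\item[iii)] If $0\to\cF'\to\cF\to\cF''\to 0$ is exact and $D\in U(\cF')$, then $D\in U(\cF)$
if and only if $D\in U(\cF'')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows from the definition and from (\ref{monotone}). Part ii) holds because
$\sigma^*$ is an isomorphism of rational N\'eron--Severi spaces that identifies the ample
cones.

For iii), suppose that $D$ lies in $U(\cF')$ and in one of the sets $U(\cF)$ and $U(\cF'')$.
By openness, there is a rational class $D'$ in the same two sets, with $D-D'$ ample. Let $N$
be a line bundle of class $n^2D'$. Since $\mu_n$ is flat and $\cF'\langle D'\rangle$ is $\IT$,
we have
$$H^i(\mu_n^*\cF\otimes N\otimes P)\simeq H^i(\mu_n^*\cF''\otimes N\otimes P)$$
for all $i>0$ and all $P\in\Pic^0(A)$. Thus both $\cF\langle D'\rangle$ and
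$\cF''\langle D'\rangle$ are $\IT$.
\end{proof}

\begin{remark}\label{usual}
Let $\cI_0$ be the ideal of the origin, and let $L$ be a polarization on $A\neq 0$. The
condition on $a/n$ in the definition of $\beta(A,L)$ says that $\cI_0\langle(a/n)L\rangle$ is
$\IT$. It forces $n^{2\dim A}\leq(an)^{\dim A}\chi(L)$, hence $\beta(A,L)>0$. By
Lemma~\ref{basic} i), we have $xL\in U(\cI_0)$ if and only if $x>\beta(A,L)$.
\end{remark}

The next lemma treats sheaves supported on finitely many fibers of a projection. The class
$D$ in the statement need not be a sum of pull-backs from the two factors.

\begin{lemma}\label{fibers}
Let $B$ and $C$ be abelian varieties, and let $p$ and $q$ be the projections of $B\times C$
onto $B$ and $C$. Let $W\subseteq C$ be a finite subscheme, and let $\cG$ be a coherent sheaf
on $B\times W$, considered as a sheaf on $B\times C$. For $D\in\NS(B\times C)_{\RR}$, denote
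by $D_B$ the restriction of $D$ to $B\times\{0\}$. Then $D\in U(\cG)$ if and only if
$D_B\in U(p_*\cG)$.
\end{lemma}

\begin{proof}
We first show that for rational classes $D'$ on $B$ and $E$ on $C$,
\begin{equation}\label{split}
\cG\langle p^*D'+q^*E\rangle\ \text{is}\ \IT\quad\Longleftrightarrow\quad
(p_*\cG)\langle D'\rangle\ \text{is}\ \IT.
\end{equation}
The sheaf $\mu_n^*\cG$ lives on $B\times\mu_n^{-1}(W)$, and line bundles on a finite scheme
are trivial. Hence the left-hand side does not depend on $E$, and we may take $E=0$. We test
it after pulling back by the isogeny $\mu_n\times{\rm id}_C$, where $n^2D'$ is the class of a
line bundle $N$. Since $B\times W$ is finite over $B$, flat base change gives
$$H^i\big((\mu_n\times{\rm id})^*\cG\otimes p^*(N\otimes P)\otimes q^*P'\big)\simeq
H^i\big(\mu_n^*p_*\cG\otimes N\otimes P\big)$$
for $P\in\Pic^0(B)$ and $P'\in\Pic^0(C)$. This proves (\ref{split}).

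Fix now an ample line bundle $E$ on $C$. If a rational class on $B\times C$ is ample on
$B\times\{0\}$, then it is ample on all fibers of $q$. It therefore becomes ample after
adding $\lambda q^*E$, for a large integer $\lambda$.

Suppose that $D_B\in U(p_*\cG)$, and choose a rational $D'$ with $D_B-D'$ ample and
$(p_*\cG)\langle D'\rangle$ $\IT$. Choose a rational $D_1$ close to $D$ such that both
$D-D_1$ and $(D_1)_B-D'$ are ample. For $\lambda\gg 0$ the class
$D_1-(p^*D'-\lambda q^*E)$ is ample, and (\ref{split}) gives $D\in U(\cG)$.

Conversely, suppose that $D-D_1$ is ample, with $D_1$ rational and $\cG\langle D_1\rangle$
$\IT$. Choose a rational $D'$ on $B$ such that both $D_B-D'$ and $D'-(D_1)_B$ are ample. For
$\lambda\gg 0$ the class $p^*D'+\lambda q^*E-D_1$ is ample. By (\ref{monotone}) and
(\ref{split}), $(p_*\cG)\langle D'\rangle$ is $\IT$. Hence $D_B\in U(p_*\cG)$.
\end{proof}

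\section{Reduction to abelian subvarieties of bounded degree}

Let $A$ be an abelian variety of dimension at most $g$, let $H$ be an ample line bundle on
$A$, and let $t$ be a positive real number. Among all abelian subvarieties of $A$, including
$0$ and $A$, we choose $B$ for which
$$\chi(H\vert_B)\cdot t^{-\dim B}$$
is minimal. The minimum exists because the numbers $\chi(H\vert_B)$ are positive integers.
This is the usual way of selecting a step in a Harder--Narasimhan filtration. Let
$\pi\colon A\to Q=A/B$ be the quotient map.

We recall the construction of the complement of $B$, from the proof of Poincar\'e's
reducibility theorem \cite[\S 19]{Mum1}. Consider the composition of
$\phi_H\colon A\to\Pic^0(A)$ with the restriction map to $\Pic^0(B)$. Let $C$ be the identity
component of its kernel, with the reduced structure. The scheme-theoretic intersection
$B\cap C$ is contained in the kernel of $\phi_{H\vert_B}$, which has length
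$\chi(H\vert_B)^2$. Hence the addition map $\sigma\colon B\times C\to A$ and the map
$\rho=\pi\vert_C\colon C\to Q$ are isogenies, and
\begin{equation}\label{degree}
\deg\rho\leq\chi(H\vert_B)^2.
\end{equation}
If $p$ and $q$ are the projections of $B\times C$, then $\pi\circ\sigma=\rho\circ q$. The
off-diagonal entries of $\phi_{\sigma^*H}$ vanish by the choice of $C$, so that
\begin{equation}\label{orthogonal}
\sigma^*H=p^*(H\vert_B)+q^*(H\vert_C)\quad\text{in}\ \NS(B\times C).
\end{equation}
Let $H_Q$ be the ample rational class on $Q$ such that $\rho^*H_Q=H\vert_C$.

\begin{lemma}\label{HN}
With the above notation, the following hold.
\begin{enumerate}
\item[i)] $\chi(H\vert_B)\leq t^{\dim B}$.
\item[ii)] $\chi(H_Q\vert_{Q'})\geq t^{\dim Q'}$ for every abelian subvariety
$Q'\subseteq Q$.
\item[iii)] The class $H-\pi^*H_Q$ is nef.
\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows by comparing $B$ with $0$. Part iii) holds since
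$\sigma^*(H-\pi^*H_Q)=p^*(H\vert_B)$.

For ii), let $C'$ be the reduced identity component of $\rho^{-1}(Q')$, and let $B'=B+C'$.
The isogenies $B\times C'\to B'$ and $C'\to Q'$ have the same degree $\nu$, since both
kernels are isomorphic to $B\cap C'$. By (\ref{orthogonal}),
$$\nu\cdot\chi(H\vert_{B'})=\chi(H\vert_B)\cdot\chi(H\vert_{C'})
=\chi(H\vert_B)\cdot\nu\cdot\chi(H_Q\vert_{Q'}).$$
Since $\dim B'=\dim B+\dim Q'$, the assertion follows from the choice of $B$.
\end{proof}

Part ii) of the lemma allows us to apply the results in Appendix~A to $(Q,H_Q)$.

\begin{lemma}\label{transfer}
Let $x_1,\ldots,x_u$ be distinct points of $Q$, with $u\geq 1$, and let
$\cJ=\prod_j\cI_{x_j}^{e_j}$, where the $e_j$ are positive integers with sum at most $\ell$.
Let $Z\subseteq A$ be a closed subscheme with $\cJ\cO_A\subseteq\cI_Z$, and put
$$\cK=p_*\sigma^*(\cI_Z/\cJ\cO_A).$$
If $D\in\NS(A)_{\RR}$ is such that $D-(3g\ell/t)H$ is ample, then $D\in U(\cI_Z)$ if and only
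if $D\vert_B\in U(\cK)$.
\end{lemma}

\begin{proof}
We first show that $D\in U(\cJ\cO_A)$. This is clear if $Q=0$, since then $\cJ=0$.
Otherwise, choose a rational $y>3g\ell/t$ such that $D-yH$ is ample. By
Lemma~\ref{HN} ii) and Proposition~\ref{vanishing}, $\cJ\langle yH_Q\rangle$ is $\IT$. Hence so
is $(\rho^*\cJ)\langle yH\vert_C\rangle$, and clearly so is $\cO_B\langle yH\vert_B\rangle$.
Since $\pi$ is flat, we have $\sigma^*(\cJ\cO_A)=q^*\rho^*\cJ$. The K\"unneth formula and
(\ref{orthogonal}) show that $\sigma^*(\cJ\cO_A)\langle y\sigma^*H\rangle$ is $\IT$. Therefore
$(\cJ\cO_A)\langle yH\rangle$ is $\IT$, and $D\in U(\cJ\cO_A)$.

Let $\cG=\sigma^*(\cI_Z/\cJ\cO_A)$. By Lemma~\ref{basic} iii) and ii), we have
$D\in U(\cI_Z)$ if and only if $\sigma^*D\in U(\cG)$. If $W\subseteq Q$ is the subscheme
defined by $\cJ$, then $\cG$ is an ideal sheaf on $B\times\rho^{-1}(W)$. We conclude by
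Lemma~\ref{fibers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
Put $\beta=\beta(A,L)$. We apply the above construction with $H=L$ and $t>3g/\beta$. In
Lemma~\ref{transfer} we take $Z$ to be the origin of $A$, and $\cJ$ to be the ideal of the
origin of $Q$, so that $\ell=1$. In this case $\cI_Z/\cJ\cO_A$ is the ideal $\cI_{0,B}$ of the
origin in $B$. Note that $B\neq 0$. Indeed, otherwise the lemma would give $xL\in U(\cI_Z)$
for all $x>3g/t$, contradicting $3g/t<\beta$.

Let $G=B\cap C$. The sheaf $\sigma^*\cI_{0,B}$ is the pull-back of $\cI_{0,B}$ by the addition
map $B\times G\to B$. It is flat over $G$, and its fibers are translates of $\cI_{0,B}$. A
composition series of $\cO_G$ therefore induces a filtration of $\cK$ whose graded pieces are
translates of $\cI_{0,B}$. After pulling back by $\mu_n$ and tensoring with a line bundle
$N$, each graded piece becomes a translate of $\mu_n^*\cI_{0,B}\otimes N$, up to an element of
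$\Pic^0(B)$. Lemma~\ref{filtration} i) now gives $U(\cK)=U(\cI_{0,B})$.

By Lemma~\ref{transfer} and Remark~\ref{usual}, for $x>3g/t$ we have $x>\beta$ if and only if
$x>\beta(B,L\vert_B)$. Since $3g/t<\beta$, this means that $\beta(B,L\vert_B)=\beta$. Finally,
$\chi(L\vert_B)$ is an integer that is at most $t^{\dim B}$. If $t$ is close enough to
$3g/\beta$, then it is at most $(3g/\beta)^{\dim B}$.
\end{proof}

For Theorem~\ref{main} we need the following version.

\begin{proposition}\label{reduction}
Given $g$, $e$ and $y>0$, there is an integer $R$ with the following property. Let $H$ be an
ample line bundle on an abelian variety $A$ of dimension at most $g$, and let $Z\subseteq A$
have complexity at most $e$ with respect to $H$. Then there are an abelian subvariety $B$
with $\chi(H\vert_B)\leq R$, and a coherent subsheaf $\cK\subseteq\cO_B^{\oplus r}$ with
$r\leq R$, such that
$$D\in U(\cI_Z)\quad\Longleftrightarrow\quad D\vert_B\in U(\cK)$$
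for every $D\in\NS(A)_{\RR}$ with $D-yH$ nef.
\end{proposition}

\begin{proof}
Fix $t>\max\{3^ge,\,3ge^2/y\}$, and construct $B$ as above. Let $V$ be a reduced subscheme with
$\deg_HV\leq e$ and $\cI_V^e\subseteq\cI_Z$.

We claim that $\pi(V)$ is finite. Suppose that $V_1$ is a component of $V$, of dimension
$v$, such that $\pi(V_1)$ is not a point. A multiple of $\pi^*H_Q$ restricts to the class of a
nonzero effective divisor on $V_1$, so $(\pi^*H_Q\cdot H^{v-1}\cdot V_1)>0$. Since $3H$ is very
ample, $(3H)^{v-1}\cdot V_1$ is represented by an effective $1$-cycle with integer
coefficients. By the above inequality, some component of this cycle is not contracted by
$\pi$. Its image has $H_Q$-degree at least $t/3$, by Lemma~\ref{seshadri}. Using
Lemma~\ref{HN} iii), we get
$$t/3\leq 3^{v-1}(\pi^*H_Q\cdot H^{v-1}\cdot V_1)\leq 3^{v-1}(H^v\cdot V_1)\leq 3^{g-1}e.$$
This contradicts the choice of $t$, and proves the claim.

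The set $\pi(V)$ thus has at most $e$ points. Let $\cJ=\prod_{x\in\pi(V)}\cI_x^e$, so that
$\cJ\cO_A\subseteq\cI_V^e\subseteq\cI_Z$. We apply Lemma~\ref{transfer} with $\ell=e^2$. Since
$y>3ge^2/t$, we obtain a sheaf $\cK$ for which the stated equivalence holds.

The subscheme $W$ defined by $\cJ$ has length at most $e^{g+1}$. By construction, $\cK$ is a
subsheaf of $p_*\cO_{B\times\rho^{-1}(W)}\simeq\cO_B^{\oplus r}$, where
$r=\deg\rho\cdot{\rm length}(W)$. By Lemma~\ref{HN} i) and (\ref{degree}), we may take for $R$
any integer that is at least $t^{2g}e^{g+1}$.
\end{proof}

\section{Generic limits of abelian varieties}

In this section we fix positive integers $b$, $d$, $r$, $s$ and $m_0$. For every $i\geq 1$ we
are given an abelian variety $B_i$ of dimension $b$ over an algebraically closed field $k_i$,
together with the following data:
\begin{enumerate}
\item[(a)] an ample line bundle $H_i$ with $\chi(H_i)=d$;
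\item[(b)] nef line bundles $N_{i,1},\ldots,N_{i,s}$ such that every $H_i-N_{i,j}$ is nef;
\item[(c)] a coherent subsheaf $\cK_i\subseteq\cO_{B_i}^{\oplus r}$ such that
$\cK_i\otimes H_i^m$ is $\IT$ for all $m\geq m_0$.
\end{enumerate}
For $a\in\RR^s$ we write $a\cdot N_i=\sum_ja_jN_{i,j}$.

\begin{proposition}\label{limit}
After passing to a subsequence, we can find an abelian variety $B_\infty$ of dimension $b$ over
an algebraically closed field $k_\infty$, line bundles $N_{\infty,1},\ldots,N_{\infty,s}$ and a
coherent sheaf $\cK_\infty$ on $B_\infty$, with the following properties.
\begin{enumerate}
\item[i)] If $a\in\QQ^s$ and $\cK_i\langle a\cdot N_i\rangle$ is $\IT$ for some $i$, then
$\cK_\infty\langle a\cdot N_\infty\rangle$ is $\IT$.
\item[ii)] If $a\in\QQ^s$ and $\cK_\infty\langle a\cdot N_\infty\rangle$ is $\IT$, then
$\cK_i\langle a\cdot N_i\rangle$ is $\IT$ for all $i\gg 0$.
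\item[iii)] The field $k_\infty$ is the algebraic closure of a finitely generated field. It has
characteristic $p$ if all the $k_i$ do, and it has characteristic $0$ if
${\rm char}(k_i)\to\infty$.
\item[iv)] If all the $N_{i,1}$ are ample, then so is $N_{\infty,1}$. If $r=1$ and every $\cK_i$
is the ideal of the origin, then so is $\cK_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin by describing the data in terms of polynomials of bounded degree. Embed $B_i$ in
$\PP^N_{k_i}$ by the complete linear system of $H_i^3$, where $N=3^bd-1$, in such a way that the
origin is $o=[1:0:\cdots:0]$. The Hilbert polynomial of $B_i$ does not depend on $i$. Hence the
Castelnuovo--Mumford regularity of its ideal is bounded independently of $i$
\cite[Lecture~14]{Mum2}.

Choose effective divisors $D_{i,0}\in|H_i|$ and $D_{i,j}\in|H_i\otimes N_{i,j}|$ for
$1\leq j\leq s$. By (b), the line bundles $\cO_{B_i}(-D_{i,j})(m)$ are ample for all $m\geq 1$.
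Thus every $\cO_{B_i}(-D_{i,j})$ is $(b+1)$-regular. By (c), the sheaf $\cK_i$ is
$(m_0+b)$-regular. We can therefore find $m$, independent of $i$, with the following properties:
the ideal sheaf of $B_i$ is generated by forms of degree $m$, every section of $\cO_{B_i}(m)$
is the restriction of such a form, and the sheaves $\cO_{B_i}(-D_{i,j})(m)$ and $\cK_i(m)$ are
globally generated.

Put $u=r\binom{N+m}{m}$. Each of the subschemes $B_i$ and $D_{i,j}$ of $\PP^N_{k_i}$ is defined by
a list of $u$ forms of degree $m$. Moreover, $\cK_i$ is the image of a map
$\cO_{B_i}(-m)^{\oplus u}\to\cO_{B_i}^{\oplus r}$ given by a matrix of such forms. If every $\cK_i$
is the ideal of the origin, we use the same matrix for all $i$, with entries the monomials of
degree $m$ that vanish at $o$, and one zero. The coefficients of all these forms define a
$k_i$-valued point of a fixed affine space $\AAA^{\nu}_{\ZZ}$. Let $z_i\in\AAA^{\nu}_{\ZZ}$ be
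its image.

By the Noetherian property, there is a closed subset $S\subseteq\AAA^{\nu}_{\ZZ}$ that is minimal
among those containing $z_i$ for infinitely many $i$. It is irreducible, and we give it the reduced
structure. After passing to a subsequence, we may assume that all $z_i$ lie in $S$. By minimality,
\begin{enumerate}
\item[$(\star)$] every nonempty open subset of $S$ contains $z_i$ for all $i\gg 0$.
\end{enumerate}
We may thus replace $S$ by a nonempty open subset, at the cost of dropping finitely many terms.

The universal forms define closed subschemes $\cD_j\subseteq\cB\subseteq\PP^N_S$, and a quotient
$\cO_{\cB}^{\oplus r}\to\cQ$. By generic flatness, we may assume that $\cB$, the $\cD_j$ and $\cQ$
are flat over $S$. The kernel $\cK$ of the quotient map and the ideals of the $\cD_j$ are then flat
over $S$, and their formation commutes with base change. Over the geometric point
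$\Spec k_i\to S$ we recover $B_i$, $\cK_i$ and the $\cO_{B_i}(-D_{i,j})$.

By flatness and properness, the points of $S$ over which $\cB$ is smooth and the ideals of the
$\cD_j$ are invertible form an open set. It contains the $z_i$, so we may assume that it is all of
$S$. Since $S$ is reduced and the $z_i$ are dense, the point $o$ gives a section of $\cB\to S$. A
smooth projective morphism with a section, over a connected Noetherian base, is an abelian scheme
as soon as one geometric fiber is an abelian variety with that origin
\cite[Theorem~6.14]{MFK}. Hence $\cB\to S$ is a projective abelian scheme. It has a dual abelian
scheme $\cB^{\vee}\to S$, with a Poincar\'e bundle \cite[Chapter~6, \S 1]{MFK}. We put
$\cN_j=\cO_{\cB}(\cD_j-\cD_0)$.

Let $k_\infty$ be the algebraic closure of the function field of $S$. Let $B_\infty$,
$N_{\infty,j}$ and $\cK_\infty$ be the fibers of $\cB$, $\cN_j$ and $\cK$ over $\Spec k_\infty$.
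Part iii) follows from $(\star)$. Part iv) follows from the openness of ampleness and from our
choice of the matrix.

For i) and ii) we use the semicontinuity argument of \cite[Theorem~3.1]{Ito2}. Given $a\in\QQ^s$,
choose $n$ such that $n^2a\in\ZZ^s$, and let $\cM=\bigotimes_j\cN_j^{n^2a_j}$. Since
$\mu_n\colon\cB\to\cB$ is flat, the sheaf $\mu_n^*\cK\otimes\cM$ is flat over $S$. Pull it back to
$\cB\times_S\cB^{\vee}$ and tensor it with the Poincar\'e bundle. The points of $\cB^{\vee}$ over
which the resulting sheaf has nonzero higher cohomology form a closed set. Its image in $S$ is
closed, because $\cB^{\vee}$ is proper over $S$. Let $S_a$ be the complement of this image. A
geometric point of $S$ lies over $S_a$ precisely when the corresponding fiber of
$\cK\langle a\cdot\cN\rangle$ is $\IT$.

If $S_a$ contains some $z_i$, then it contains the generic point of $S$, and this gives i). If
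$S_a$ contains the generic point, then it contains $z_i$ for $i\gg 0$ by $(\star)$, and this
gives ii).
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that the sequence $c_i=\beta_{M_i}(Z_i;L_i)$ is bounded and strictly increasing. After
dropping the first term, we can find $\epsilon\in(0,1)$ and a positive integer $m_0$ such that
$\epsilon<c_i<m_0$ for all $i$.

We first reduce to abelian varieties of bounded degree. Fix expressions of $L_i$ and $M_i$ as
$\Gamma$-classes, and let $H_i$ be the line bundle obtained from $L_i+M_i$ by rounding up each
coefficient. Put $\delta=\min(\Gamma\cup\{1/2\})$, which exists and is positive since $\Gamma$
satisfies DCC. We have $\delta\lceil\gamma\rceil\leq\gamma$ for all $\gamma\in\Gamma$. Hence the
classes
$$H_i-(L_i+M_i)\quad\text{and}\quad(L_i+M_i)-\delta H_i$$
are nef. It follows that $H_i$ is ample, and that $Z_i$ has complexity at most
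$\lceil e\delta^{-g}\rceil$ with respect to $H_i$. It also follows that
$M_i+xL_i-\epsilon\delta H_i$ is nef for all $x\geq\epsilon$.

We apply Proposition~\ref{reduction} with $y=\epsilon\delta$. We obtain abelian subvarieties
$B_i\subseteq A_i$ and sheaves $\cK_i\subseteq\cO_{B_i}^{\oplus r_i}$, with $\chi(H_i\vert_{B_i})$
and $r_i$ bounded, such that
\begin{equation}\label{restricted}
c_i=\inf\{x\geq\epsilon\mid(M_i+xL_i)\vert_{B_i}\in U(\cK_i)\}.
\end{equation}
We have $B_i\neq 0$, since $c_i>\epsilon$. From now on we denote by $L_i$, $M_i$ and $H_i$ the
restrictions to $B_i$. After passing to a subsequence, we may assume that $b=\dim B_i$,
$d=\chi(H_i)$ and $r=r_i$ do not depend on $i$.

Next we bound the coefficients. In the expressions of $L_i$ and $M_i$ we discard the terms
$\gamma N$ for which $N$ is numerically trivial on $B_i$. Each remaining term has
$(N\cdot H_i^{b-1})\geq 1$. The sum of the $\lceil\gamma\rceil$ over these terms is therefore at most
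$(H_i^b)=b!\,d$. This bounds both the number of terms and their coefficients. After passing to a
subsequence, we may write
$$L_i=v_i\cdot N_i\quad\text{and}\quad M_i=w_i\cdot N_i,$$
where $N_i=(N_{i,1},\ldots,N_{i,s})$ lists the line bundles in the remaining terms, $s$ is independent
of $i$, and $(v_i)$ and $(w_i)$ are bounded sequences in $(\Gamma\cup\{0\})^s$. The classes $N_{i,j}$
and $H_i-N_{i,j}$ are nef, and $\sum_jN_{i,j}$ is ample. Since $\Gamma\cup\{0\}$ satisfies DCC, we may
also assume that each coordinate of $v_i$ and of $w_i$ is non-decreasing in $i$. Let $v$ and $w$ be
the limits of these two sequences.

We have $M_i+m_0L_i\in U(\cK_i)$, since $c_i<m_0$. For $m\geq m_0$ the class $mH_i-(M_i+m_0L_i)$ is
nef, so $\cK_i\otimes H_i^m$ is $\IT$ by Lemma~\ref{basic} i). We are thus in the setting of \S 4,
and we pass to a subsequence as in Proposition~\ref{limit}.

For $1\leq i\leq\infty$, let $\Omega_i$ be the set of $a\in\RR^s$ for which there is $a'\in\QQ^s$ such
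that $a'_j<a_j$ for all $j$, and $\cK_i\langle a'\cdot N_i\rangle$ is $\IT$. For finite $i$ we have
$a\in\Omega_i$ if and only if $a\cdot N_i\in U(\cK_i)$. Indeed, one implication holds because
$(a-a')\cdot N_i$ is ample, and the other follows from Lemma~\ref{basic} i). Therefore
(\ref{restricted}) becomes
$$c_i=\inf\{x\geq\epsilon\mid w_i+xv_i\in\Omega_i\}.$$
We put
$$c_\infty=\inf\{x\geq\epsilon\mid w+xv\in\Omega_\infty\}.$$

By Proposition~\ref{limit} i), we have $\Omega_i\subseteq\Omega_\infty$. The set $\Omega_\infty$ is stable
under increasing the coordinates, and $w_i+xv_i\leq w+xv$ coordinatewise. Hence
\begin{equation}\label{lower}
c_\infty\leq c_i\quad\text{for all}\ i.
\end{equation}

On the other hand, suppose that $x\geq\epsilon$ and $w+xv\in\Omega_\infty$. Choose $a'\in\QQ^s$, smaller
than $w+xv$ in every coordinate, such that $\cK_\infty\langle a'\cdot N_\infty\rangle$ is $\IT$. For
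$i\gg 0$, the vector $a'$ is also smaller than $w_i+xv_i$ in every coordinate, and
$\cK_i\langle a'\cdot N_i\rangle$ is $\IT$ by Proposition~\ref{limit} ii). Thus $c_i\leq x$ for $i\gg 0$,
and we conclude that
\begin{equation}\label{upper}
\limsup_{i\to\infty}c_i\leq c_\infty.
\end{equation}
Together, (\ref{lower}) and (\ref{upper}) give $\limsup_ic_i\leq c_1$. This is impossible for a strictly
increasing sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Since $\cT_g\subseteq(0,1]$, the first assertion follows from Theorem~\ref{main}, with $\Gamma=\{1\}$,
$e=1$ and $M_i=0$, and from Remark~\ref{usual}.

Suppose now that $c_i=\beta(A_i,L_i)$ converges to $c>0$. By Theorem~\ref{exact}, we may replace each
$A_i$ by an abelian subvariety and assume that the $\chi(L_i)$ are bounded. After passing to a
subsequence, we may assume that $\dim A_i$ and $\chi(L_i)$ are constant. We apply
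Proposition~\ref{limit} with $r=s=1$, $m_0=2$, $H_i=N_{i,1}=L_i$, and $\cK_i$ the ideal of the origin. By
part iv) of that proposition, $N_{\infty,1}$ is a polarization and $\cK_\infty$ is the ideal of the
origin. Parts i) and ii) give
$$\limsup_{i\to\infty}c_i\leq\beta(B_\infty,N_{\infty,1})\leq\inf_ic_i,$$
so that $c=\beta(B_\infty,N_{\infty,1})$. Part iii) shows that $k_\infty$ has the required
characteristic. If this characteristic is $0$, then $k_\infty$ embeds in $\CC$. The threshold is unchanged
by such an extension, since the formation of the locus in $\Pic^0$ where a sheaf has higher cohomology
commutes with field extensions. This proves i) and ii).

The last assertion follows, because every sequence $(p_i)$ has a subsequence that is constant or tends
to infinity.
\end{proof}

\begin{corollary}\label{test}
For every $g\geq 1$ and every real $c>0$ there are positive integers $a$ and $n$ with the following
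property. A polarized abelian variety $(A,L)$ of dimension at most $g$, in any characteristic, satisfies
$\beta(A,L)<c$ if and only if the $n$-torsion subscheme of $A$ imposes independent conditions on the
sections of $L^{an}\otimes P$, for every $P\in\Pic^0(A)$.
\end{corollary}

\begin{proof}
The set $\cT_g\cap(0,c)$ is nonempty, as elliptic curves show. By Theorem~\ref{closed} it has a largest
element $c'$. It is enough to choose $a$ and $n$ with $c'<a/n<c$.
\end{proof}

\appendix

\section{A vanishing theorem in arbitrary characteristic}

Throughout this appendix, $A$ is an abelian variety of dimension $g\geq 1$ over an algebraically closed
field $k$, and $H$ is an ample rational class on $A$. We assume that $t>0$ is such that
$$\chi(H\vert_B)\geq t^{\dim B}\quad\text{for every abelian subvariety}\ B\subseteq A.$$
We first bound the Seshadri constant of $H$. The method, which consists of differentiating a very singular
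divisor, is that of \cite{EKL} and \cite{Nak}. We phrase it in terms of principal parts, so that it applies
in every characteristic.

\begin{lemma}\label{seshadri}
For every irreducible curve $C\subseteq A$ and every point $x\in C$, we have
$(H\cdot C)\geq(t/3)\cdot\mult_xC$.
\end{lemma}

\begin{proof}
After a translation we may assume that $x=0$. We may then replace $A$ by the smallest abelian subvariety
containing $C$. After multiplying $H$ and $t$ by the same integer, we may also assume that $H$ is a line
bundle. Put $\mu=\mult_0C$, and suppose that $(H\cdot C)<t\mu/3$.

For a large integer $n$, let $T=\lceil nt/3\rceil$. We have $h^0(H^n)\geq(nt)^g$. Since $g^g<3^gg!$, we also
have $\binom{gT+g}{g}<(nt)^g$ for $n\gg 0$. Hence there is a nonzero section $f$ of $H^n$ with
$\mult_0f>gT$. For $0\leq j\leq g$, consider the closed set
$$X_j=\{y\in A\mid\mult_yf>jT\}.$$
We have $A\neq X_0\supseteq X_1\supseteq\cdots\supseteq X_g\ni 0$.

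We claim that $X_{j+1}+C\subseteq X_j$ for $0\leq j<g$. Let $y\in X_{j+1}$, let $C'=y+C$, and let $a$ be the
smallest multiplicity of $f$ at a point of $C'$. Suppose that $a\leq jT$. The section $f$ defines a section
of the bundle $P^a(H^n)$ of principal parts of order $a$. Its restriction to the reduced curve $C'$ is
nonzero, and it lies in the subbundle
$$(\Sym^a\Omega_A\otimes H^n)\vert_{C'},$$
because $f$ has multiplicity at least $a$ at every point of $C'$. Since $\Omega_A$ is trivial, this subbundle
is a direct sum of copies of $H^n\vert_{C'}$.

The map $H^n\to P^a(H^n)$ is a differential operator of order $a$, so it lowers the order of vanishing at $y$
by at most $a$. As $\mult_yf-a>T$, we obtain a nonzero section of $H^n\vert_{C'}$ whose germ at $y$ lies in the
$T$-th power of the maximal ideal of $\cO_{C',y}$. Therefore
$$n(H\cdot C)\geq T\cdot\mult_yC'\geq nt\mu/3,$$
contrary to our assumption. Hence $a>jT$, which proves the claim.

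The $g+1$ integers $\dim X_j$ lie between $0$ and $g-1$, so $\dim X_j=\dim X_{j+1}$ for some $j$. Let $V$ be an
irreducible component of $X_{j+1}$ of maximal dimension. The closed set $V+C$ is irreducible, contains $V$, and
is contained in $X_j$. Thus $V+C=V$. The stabilizer of $V$ is then a closed subgroup containing $C$, so it is all
of $A$. This gives $V=A$, a contradiction.
\end{proof}

We now pass from Seshadri constants to vanishing. In characteristic zero the argument is the standard one (compare
\cite{LPP} and \cite{Ito1}). In positive characteristic we replace Kodaira vanishing by the Frobenius morphism, as
in \cite{MS}.

\begin{proposition}\label{vanishing}
Let $x_1,\ldots,x_u$ be distinct points of $A$, and let $\cJ=\prod_j\cI_{x_j}^{e_j}$, where the $e_j$ are positive
integers with sum at most $\ell$. Then $\cJ\langle yH\rangle$ is $\IT$ for every rational $y>3g\ell/t$.
\end{proposition}

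\begin{proof}
Let $f\colon X\to A$ be the blow-up of the points $x_j$, with exceptional divisors $E_j$. Recall that for
nonnegative integers $m_j$ we have
\begin{equation}\label{push}
Rf_*\cO_X\big(-\textstyle\sum_jm_jE_j\big)=\prod_j\cI_{x_j}^{m_j}.
\end{equation}
By Lemma~\ref{seshadri}, each class $(3/t)f^*H-E_j$ is nef. It follows that
\begin{equation}\label{ample}
zf^*H-\textstyle\sum_ja_jE_j\ \text{is ample if all}\ a_j>0\ \text{and}\ z>(3/t)\sum_ja_j.
\end{equation}
Indeed, for small $\eta>0$, this class is the sum of the nef class $\sum_j(a_j-\eta)((3/t)f^*H-E_j)$ and of a class
$z'f^*H-\eta\sum_jE_j$ with $z'>z-(3/t)\sum_ja_j$. The latter is ample when $\eta$ is small enough.

Suppose first that $k$ has characteristic zero. Let $N$ be a line bundle of class $n^2yH$. Let
$f'\colon X'\to A$ be the base change of $f$ by the \'etale map $\mu_n$, and let $E'_j$ be the inverse image of $E_j$.
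Then $f'$ is the blow-up of finitely many reduced points, and $K_{X'}=(g-1)\sum_jE'_j$. Since
$\sum_j(e_j+g-1)\leq g\ell$ and $X'$ is finite over $X$, it follows from (\ref{ample}) that
$f'^*N-\sum_j(e_j+g-1)E'_j$ is ample. By Kodaira vanishing, the line bundle
$f'^*(N\otimes P)(-\sum_je_jE'_j)$ has no higher cohomology, for every $P\in\Pic^0(A)$. By (\ref{push}), applied to
$f'$, this says that $\mu_n^*\cJ\otimes N$ is $\IT$.

Suppose now that $k$ has characteristic $p>0$. By (\ref{monotone}) we may decrease $y$ slightly, and so assume that
$q_0yH$ is the class of a line bundle $N$, for some power $q_0$ of $p$. By (\ref{ample}), the line bundle
$$G=f^*N\otimes\cO_X\big(-q_0g\textstyle\sum_je_jE_j\big)$$
is ample. By Fujita's vanishing theorem \cite{Fuj}, which holds in every characteristic, for $m\gg 0$ the tensor
product of $G^m$ with any nef line bundle has no higher cohomology. We choose such an $m$ that is a power of $p$, and put
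$q=q_0m$. Applying the vanishing to the line bundles $f^*P$, and using (\ref{push}), we see that
$$\textstyle\prod_j\cI_{x_j}^{qge_j}\otimes N^m$$
is $\IT$.

The Frobenius power $\cJ^{[q]}$ contains $\prod_j\cI_{x_j}^{qge_j}$, and the quotient has finite support. Hence
$\cJ^{[q]}\langle qyH\rangle$ is $\IT$ as well. Let $F\colon A\to A$ be the absolute Frobenius morphism given by $q$-th
powers. Since $k$ is perfect, $F$ becomes an isogeny after twisting the $k$-structure of the source by an automorphism
of $k$, and such a twist does not affect the property of being $\IT$. We have $F^*\cJ=\cJ^{[q]}$ and $F^*H=qH$. Since being
$\IT$ can be tested after an isogeny, we conclude that $\cJ\langle yH\rangle$ is $\IT$.
\end{proof}

\begin{thebibliography}{Mum2}

\bibitem[Cau1]{Cau1}
F.~Caucci, The basepoint-freeness threshold and syzygies of abelian varieties,
Algebra Number Theory \textbf{14} (2020), 947--960.

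\bibitem[Cau2]{Cau2}
F.~Caucci, Higher order embeddings via the basepoint-freeness threshold, arXiv:2404.03942.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, Log canonical thresholds on varieties with bounded
singularities, in \emph{Classification of algebraic varieties}, EMS Ser. Congr. Rep.,
Eur. Math. Soc., Z\"urich, 2011, 221--257.

\bibitem[dFM]{dFM}
T.~de Fernex and M.~Musta\c{t}\u{a}, Limits of log canonical thresholds,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{42} (2009), 491--515.

\bibitem[EKL]{EKL}
L.~Ein, O.~K\"uchle and R.~Lazarsfeld, Local positivity of ample line bundles,
J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem[Fuj]{Fuj}
T.~Fujita, Vanishing theorems for semipositive line bundles, in \emph{Algebraic geometry
(Tokyo/Kyoto, 1982)}, Lecture Notes in Math. 1016, Springer, Berlin, 1983, 519--528.

\bibitem[HMX]{HMX}
C.~Hacon, J.~McKernan and C.~Xu, ACC for log canonical thresholds,
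Ann. of Math. (2) \textbf{180} (2014), 523--571.

\bibitem[Ito1]{Ito1}
A.~Ito, Basepoint-freeness thresholds and higher syzygies on abelian threefolds, arXiv:2008.10272.

\bibitem[Ito2]{Ito2}
A.~Ito, Higher syzygies on general polarized abelian varieties of type $(1,\dots,1,d)$,
arXiv:2011.09687.

\bibitem[Ito3]{Ito3}
A.~Ito, Remarks on basepoint-freeness thresholds of polarized abelian surfaces, arXiv:2605.19353.

\bibitem[Jia]{Jia}
Z.~Jiang, Cohomological rank functions and syzygies of abelian varieties,
Math. Z. \textbf{300} (2022), 3341--3355.

\bibitem[JP]{JP}
Z.~Jiang and G.~Pareschi, Cohomological rank functions on abelian varieties,
Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem[Kol]{Kol}
J.~Koll\'ar, Which powers of holomorphic functions are integrable?, arXiv:0805.0756.

\bibitem[LPP]{LPP}
R.~Lazarsfeld, G.~Pareschi and M.~Popa, Local positivity, multiplier ideals, and syzygies of
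abelian varieties, Algebra Number Theory \textbf{5} (2011), 185--196.

\bibitem[Muk]{Muk}
S.~Mukai, Semi-homogeneous vector bundles on an abelian variety,
J. Math. Kyoto Univ. \textbf{18} (1978), 239--272.

\bibitem[Mum1]{Mum1}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, London, 1970.

\bibitem[Mum2]{Mum2}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies 59,
Princeton University Press, Princeton, 1966.

\bibitem[MFK]{MFK}
D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric invariant theory}, third edition,
Springer, Berlin, 1994.

\bibitem[MS]{MS}
M.~Musta\c{t}\u{a} and K.~Schwede, A Frobenius variant of Seshadri constants,
Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[Nak]{Nak}
M.~Nakamaye, Seshadri constants on abelian varieties,
Amer. J. Math. \textbf{118} (1996), 621--635.

\bibitem[PP]{PP}
G.~Pareschi and M.~Popa, Regularity on abelian varieties III: relationship with generic vanishing
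and applications, in \emph{Grassmannians, moduli spaces and vector bundles}, Clay Math. Proc. 14,
Amer. Math. Soc., Providence, 2011, 141--167.

\bibitem[Roj]{Roj}
A.~Rojas, The basepoint-freeness threshold of a very general abelian surface, arXiv:2107.01896.

\end{thebibliography}

\end{document}
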